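# Mobility of solitons at arbitrarily high powers in one-dimensional cubic-quintic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether there is a largest power $P$ at which a soliton can move in the discrete nonlinear Schrödinger (DNLS) lattice with a self-focusing cubic term and a quintic term of strength $\nu$. Such a threshold was previously estimated by a variational approximation. For $\nu\ge0$ we prove an explicit bound on it: if $P+\nu P^2\ge9$, no kick ever displaces the peak of the ground state. For sufficiently negative $\nu$ we prove that there is no largest power. At every large $P$, the lattice supports exact, exponentially localized flat-top solitons that move forever without radiating, and their number grows at least linearly with $P$. The proof shows that a single moving edge always radiates, and that the waves from two edges cancel at suitable plateau lengths.

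## I. Introduction

Nonlinearity can balance diffraction in waveguide arrays and in condensates held in deep optical lattices. The result is a discrete soliton, commonly described by the DNLS equation [1]. Two effects hinder its motion. It has to climb the Peierls-Nabarro (PN) barrier between neighboring sites [2], and once in motion it resonates with linear lattice waves.

Mejía-Cortés, Vicencio and Malomed [3] studied the first effect in the cubic-quintic (CQ) lattice, following simulations of kicked solitons in Ref. [4]. They compared the energy of a kick with the PN barrier within a variational approximation (VA). To first order in $\nu$, they obtained the mobility threshold $P_{\max}\approx7.79-72.0\,\nu$. Their simulations gave $P_{\max}\approx6$ at $\nu=0$, and showed persistent motion of some heavy solitons at $\nu=-0.1$.

Most results on the second effect are numerical or asymptotic. Radiationless solitons of the saturable lattice were computed in Ref. [5] and obtained by exponential asymptotics in Ref. [6]. An asymptotic criterion for infinite sequences of radiationless waves was proposed in Ref. [7], and related expansions have been applied to standing lattice solitons [8]. Cancellation of radiation between several kinks goes back to Ref. [9]. Rigorous results for the cubic lattice concern low powers. There the PN barrier is exponentially small [10], and solitons travel over long but finite distances [11]. We know of no published proof of perpetual motion of heavy solitons in the CQ lattice.

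In this work we treat both signs of $\nu$ without an ansatz for the profile. Theorem 1 turns the energy argument of Refs. [2,3] into a pinning theorem for all $\nu\ge0$, all phase patterns and all propagation distances. The main result, Theorem 2, shows that the threshold is reversed for strongly competing nonlinearities: perpetual motion is possible at every power *above* a certain value.

The proof of Theorem 2 adapts established techniques. These are the center-manifold reduction for lattice waves [12,13], and continuation to a complex singularity followed by a Laplace transformation [14]. The latter was applied formally to the DNLS equation in Ref. [6]. Positivity arguments for the resulting inner problems are known for area-preserving maps [15].

Section II introduces the model. Section III treats the self-focusing quintic term and Section IV the defocusing one. Section V summarizes the results and their limitations.

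## II. The model

We consider the infinite lattice

$$i\dot\psi_n+\psi_{n+1}+\psi_{n-1}+|\psi_n|^2\psi_n+\nu|\psi_n|^4\psi_n=0,\tag{1}$$

where the dot is the derivative with respect to the propagation distance $z$. The power and the Hamiltonian,

$$P=\sum_n|\psi_n|^2,\qquad H=-\sum_n\Big(2\,\mathrm{Re}\,\bar\psi_n\psi_{n+1}+\tfrac12|\psi_n|^4+\tfrac\nu3|\psi_n|^6\Big),$$

are conserved.

For $\nu<0$ and $0<k<\pi/2$ we seek moving solutions

$$\psi_n(z)=\sqrt I\,e^{i(kn+\lambda z)}\,u(n-2z\sin k).\tag{2}$$

Averaging over $z$ shows that their power is $P=I\int|u|^2dx$. We set

$$I=\frac3{4|\nu|},\qquad \varepsilon^2=\frac{3}{16|\nu|\cos k},\qquad \lambda=(2+m\varepsilon^2)\cos k,\qquad t=\tan k .$$

With $D=-i\,d/dx$, Eq. (1) becomes exactly

$$p(D)u=-\varepsilon^2N(u),\qquad p(q)=2(1-\cos q)-2t(q-\sin q),\tag{3}$$

where

$$N(u)=G'(|u|^2)u,\qquad G(\rho)=m\rho-2\rho^2+\rho^3 .$$

Equation (3) expresses $u'(x)$ through $u(x)$ and $u(x\pm1)$, so its continuous solutions are smooth. In the variable $y=\varepsilon x$, its formal limit as $\varepsilon\to0$ is $u_{yy}=N(u)$. At $m=1$ the limit equation has the front

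$$u_0(y)=(1+e^{-2y})^{-1/2},\qquad \frac{du_0}{dy}=u_0(1-u_0^2).$$

We fix $\arctan(1/\pi)<k_1<k_2<\pi/2$ and take $k\in[k_1,k_2]$. Then $p$ has exactly one nonzero real root $q_k$, the wavenumber of the resonant radiation. Indeed, $p>0$ for $q<0$. For $q>0$, $p$ has the sign of $T(q)-t$, where $T=(1-\cos q)/(q-\sin q)$. On $(0,2\pi)$, $T'$ has the sign of $\frac q2\cos\frac q2-\sin\frac q2<0$, so $T$ falls from $\infty$ to $0$. For $q\ge2\pi$ we have $T\le1/\pi<t$. Hence

$$0<q_k<2\pi,\qquad p'(q_k)<0,\qquad p(\pm q)>0\ \text{ for }0<q<q_k,\tag{4}$$

and $q_k$ strictly decreases with $k$.

Write $p(q)=q^2s(q)$. Then Eq. (3) reads $s(D)u''=\varepsilon^2N(u)$, with

$$s(D)u(x)=\int_{-1}^1\kappa(\xi)u(x+\xi)\,d\xi,\qquad \kappa(\xi)=(1-|\xi|)(1+it\,\mathrm{sgn}\,\xi).$$

There are two first integrals:

$$J=\mathrm{Im}\Big[\bar u\,s(D)u'-\frac12\int_{-1}^1\!\kappa(\xi)\!\int_0^\xi\!\bar u'(x+\xi'-\xi)\,u'(x+\xi')\,d\xi'd\xi\Big],$$

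$$E=\mathrm{Re}\!\int_{-1}^1\!\kappa(\xi)\Big[\bar u'(x)u'(x+\xi)+\!\int_0^\xi\!\bar u'(x+\xi'-\xi)\,u''(x+\xi')\,d\xi'\Big]d\xi-\varepsilon^2G(|u|^2).$$

Using $\kappa(-\xi)=\bar\kappa(\xi)$, one finds $J'=\mathrm{Im}[\bar u\,s(D)u'']=0$ and $E'=2\,\mathrm{Re}\,\bar u'[s(D)u''-\varepsilon^2N(u)]=0$.

## III. The energy barrier for self-focusing cubic and quintic terms: $\nu\ge0$

**Theorem 1.** *Let $\nu\ge0$ and $W\equiv P+\nu P^2\ge9$. Let $\phi$ minimize $H$ at power $P$, with its peak at $n=0$. If $\psi_n(0)=\phi_ne^{i\theta_n}$, with arbitrary real $\theta_n$, then $|\psi_0(z)|>|\psi_n(z)|$ for all $n\ne0$ and all $z$.*

*Proof.* For a state of power $P$, put $x_n=|\psi_n|/\sqrt P$ and

$$K=2\sum x_nx_{n+1}\le2,\qquad S=\sum F(x_n^2),\qquad F(\rho)=\rho f(\rho),\qquad f(\rho)=\frac{P\rho}2+\frac{\nu P^2\rho^2}3 .$$

Then $-K-S\le H/P\le K-S$, and $f(1)-f(\frac12)=W/4$.

We first bound the energy of the kicked state. Comparing $\phi$ with a single-site state gives $K+S\ge f(1)$. Since $S\le f(x_0^2)$ and $W/4>2$, we have $x_0^2=1-\mu$ with $\mu<1/2$. Next,

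$$S\le F(1-\mu)+F(\mu)=f(1)-W\mu(1-\mu).$$

Thus $W\mu(1-\mu)\le2$, and $\mu\le1/3$.

The sequence $|\phi_n|$ is also a minimizer, so $[\lambda-F'(x_n^2)]x_n=x_{n+1}+x_{n-1}$ for some $\lambda$. The equation at $n=0$ gives $\lambda\ge F'(1-\mu)$. For $n\ne0$ it follows that

$$\omega x_n\le x_{n+1}+x_{n-1},\qquad \omega=F'(1-\mu)-F'(\mu)=W(1-2\mu)\ge3 .$$

By the maximum principle, $x_n\le x_0r^{|n|}$, where $r+1/r=\omega$ and $r<1$. Summing the squares gives $\mu(2-\mu)\le4/\omega^2$, that is,

$$\mu(2-\mu)(1-2\mu)^2\le4/W^2\le4/81 .$$

The left side is log-concave and exceeds $4/81$ at both $\mu=0.03$ and $\mu=1/3$. Therefore $\mu<0.03$, and then $W\mu\le2.3/W$. The Cauchy-Schwarz inequality gives $K\le2\sqrt{\mu(2-\mu)}\le4/\omega\le4.26/W$. Since $S\ge F(1-\mu)\ge f(1)-W\mu$, every kicked state satisfies

$$H/P\le-f(1)+0.73\le-f(\tfrac12)-1.52 .\tag{5}$$

If the conclusion failed, then at some $z$ the largest $x_n^2$ would be attained at two sites. Denote this value by $(1-\mu)/2$, with a new $\mu\in[0,1]$. Let $\mu'\le\mu$ be the sum of $x_n^2$ outside the segment joining the two sites. The bonds inside the segment contribute at most $1-\mu+2(\mu-\mu')$ to $K$. The others contribute at most $2\sqrt{(1-\mu+\mu')\mu'}$. The sum increases with $\mu'$, so $K\le1-\mu+2\sqrt\mu$. Also,

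$$S\le f\big(\tfrac{1-\mu}2\big)\le f(\tfrac12)-\tfrac W{12}\mu(2-\mu).$$

Consequently,

$$K+S-f(\tfrac12)\le1+2\sqrt\mu-\tfrac52\mu+\tfrac34\mu^2<1.43,$$

the maximum being at $\sqrt\mu=(\sqrt{33}-3)/6$. This contradicts Eq. (5). ∎

The mobility threshold is therefore at most

$$\frac{18}{1+\sqrt{1+36\nu}}=9-81\nu+O(\nu^2).$$

At small $\nu$ this lies somewhat above the VA estimate $7.79-72.0\,\nu$. Unlike that estimate, it is a proved bound, and it holds for every $\nu\ge0$.

## IV. Results for self-focusing cubic and defocusing quintic terms: $\nu<0$

### A. Moving solitons

**Theorem 2.** *For every $\eta>0$ there is $\nu_0>0$ with the following property. For each $\nu<-\nu_0$ there is $P_0$ such that, for every $P\ge P_0$, Eq. (1) has at least*

$$\frac{2|\nu|P}{3\pi}\,\big(q_{k_1}-q_{k_2}-\eta\big)\tag{6}$$

*exact solutions of the form (2) with power $P$, with $k\in[k_1,k_2]$, and with distinct pairs $(k,\lambda)$. Each profile decays exponentially, obeys $u(-x)=\bar u(x)$, and has a single plateau: for some $\ell>0$,*

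$$\sup_x\Big|\,|u(x)|-u_0\big(\varepsilon(\ell-|x|)\big)\Big|\le\eta .\tag{7}$$

These solitons are plateaus of intensity close to $I$ that carry the phase tilt $k$ of a kick and move at velocity $2\sin k$. The lattice stays fixed as $P\to\infty$.

The proof occupies the rest of this section. The limit $\nu\to-\infty$ means $\varepsilon\to0$, and all estimates are uniform in $k\in[k_1,k_2]$.

### B. Reduction to ordinary differential equations

Separate the real poles of $1/p$:

$$\frac1{p(q)}=\frac1{q^2}+\frac t{3q}+\frac c{q-q_k}+r(q),\qquad c=\frac1{p'(q_k)} .\tag{8}$$

The function $r$ is holomorphic in a strip $|\mathrm{Im}\,q|\le\alpha<1$, where it equals $\mathrm{const}/(q-i)+O(q^{-2})$ at infinity. So $r(D)$ is a convolution with a kernel of size $O(e^{-\alpha|x|})$.

Multiply $N$ by a smooth, compactly supported function of $|u|$ that equals 1 for $|u|\le2$. The solitons constructed below stay in this range. Given $(a,w,b_0)\in\mathbb C^3$, consider

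$$\begin{gathered}u=A+\tfrac t3DA+B-\varepsilon^2r(D)N(u),\\ A''=\varepsilon^2N(u),\qquad B'=iq_kB-ic\,\varepsilon^2N(u),\end{gathered}\tag{9}$$

with $(A,A',B)(0)=(a,\varepsilon w,\varepsilon b_0)$. By Eq. (8), any solution also solves Eq. (3). Integrating for $A$ and $B$ gives

$$u=u_{\rm lin}+\varepsilon^2\mathcal KN(u),\qquad u_{\rm lin}=a+\varepsilon w\,(x-it/3)+\varepsilon b_0e^{iq_kx}.$$

The linear operator $\mathcal K$ is independent of $\varepsilon$. It is bounded in the norms $\sup e^{-\alpha'|x|}|u|$ for $\alpha/10\le\alpha'\le\alpha/2$, so the right side is a contraction when $\varepsilon$ is small.

We use the standard smoothness theorem for such contractions [13]. It states that the fixed point is $C^2$ in the parameters $(a,w,b_0,m)$ in the weakest of these norms, and that its derivatives solve the formally differentiated equations. Thus $u-u_{\rm lin}=O(\varepsilon^2)$ on bounded $x$ intervals, together with two derivatives in the parameters. The same holds for its $x$ derivatives, because $p(D)(u-u_{\rm lin})=-\varepsilon^2N(u)$. The fixed point is also continuous in $k$.

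By uniqueness and translation invariance, $(a,w,b_0)=(A,A'/\varepsilon,B/\varepsilon)$ obeys an autonomous system. With $b=b_0-\varepsilon cN(a)/q_k$ and $y=\varepsilon x$, it is

$$a_y=w,\qquad w_y=N(a)+O(\varepsilon),\qquad b_y=\frac{iq_k}\varepsilon\,b+O(\varepsilon),\tag{10}$$

and the profile is recovered from

$$u=a+O(\varepsilon),\qquad u_y=w+iq_kb+O(\varepsilon).\tag{11}$$

Here $O(\varepsilon)$ refers to the $C^2$ norm on bounded sets of $(a,w,b,m)$. The remainders vanish at the constant solutions, where $N(a)=w=b=0$. Likewise, $u_{yy}$ is a $C^2$ function of $(a,w,b)$ that vanishes there.

The system inherits phase invariance. It also inherits the reflection $u(x)\to\bar u(-x)$, which acts as

$$(a,w,b)\to(\bar a,-\bar w,\bar b).\tag{12}$$

The first integrals become

$$\frac J\varepsilon=\mathrm{Im}\,\bar aw+O(\varepsilon),\qquad \frac E{\varepsilon^2}=|w|^2-c_0|b|^2-G(|a|^2)+O(\varepsilon),\tag{13}$$

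where $c_0=-q_kp'(q_k)>0$. For $J$ this follows from $s(D)u_{\rm lin}'=\varepsilon w$. For $E$, note that its integral term equals $s(q)+qs'(q)$ when $u'=e^{iqx}$. On $u_{\rm lin}$ this term is independent of $x$, so it has no cross term between $w$ and $b_0$.

### C. Absence of radiationless fronts

The construction needs a nonzero wave on the plateau. This wave is expected to be exponentially small in $\varepsilon$, so the expansions above cannot detect it. The following lemma will show that it is present.

**Lemma.** *There is no sequence of solutions of Eq. (3) with $m=1$ and $\varepsilon\to0$ such that, in the variable $y$:*

*(i) $u-u_0$ and its first derivative tend to zero uniformly;*

*(ii) for each member, $u-u_0$ and its first two derivatives are $O(e^{-|y|/2})$.*

*Proof.* Suppose that such a sequence exists. We continue it toward the singularity $y=i\pi/2$ of $u_0$, and show that the limit obtained there cannot exist.

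In this proof, primes and $D$ refer to $y$, so the equation is $s(\varepsilon D)u''=N(u)$. For complex $y$, we replace $\bar u$ by $\tilde u(y)=\overline{u(\bar y)}$.

*Step 1: the approximation.* Put

$$\rho=u_0^2,\qquad \Theta=\frac t{12}\,[5(\rho-1)-\ln\rho],\qquad u_1=u_0e^{i\varepsilon\Theta}.$$

Then $2u_0'\Theta'+u_0\Theta''+\frac t3u_0'''=0$. Since $s(q)=1-tq/3+O(q^2)$, this cancels the term of order $\varepsilon$ in the residual $\mathcal R=s(\varepsilon D)u_1''-N(u_1)$.

We work in strips $|\mathrm{Im}\,y|\le\tau$, with $0\le\tau\le\pi/2-R\varepsilon$. The constant $R\ge2$ is chosen below, and the constants $C$ do not depend on $\varepsilon$, $\tau$ or $R$. Define

$$d(y)=\min\big(1,\,|y-\tfrac{i\pi}2|,\,|y+\tfrac{i\pi}2|\big),\qquad [f]_j=\sup\ \varepsilon^{-2}e^{|\mathrm{Re}\,y|/2}\,d^{\,j}|f|,$$

with the supremum taken over the strip. There $\varepsilon/d\le1/R$ once $\varepsilon$ is small.

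The explicit formulas give $|u_1^{(j)}|\le Cd^{-1/2-j}$, with an extra factor $e^{-|\mathrm{Re}\,y|}$ when $j\ge1$. Taylor's formula then gives $[\mathcal R^{(j)}]_{9/2+j}\le C$ for $j=0,1,2$.

Write $v=u-u_1=v_++iv_-$, with $v_\pm$ real on the real axis. Since $u_0'(0)\neq0$, a translation of $u$ by $o(1)$ makes $v_+(0)=0$. Set

$$\|v\|=[v]_{5/2}+[v']_{7/2}+[v'']_{9/2},\qquad \mu=\sup\big(d^{1/2}|v|+d^{3/2}|v'|\big)\le\|v\|/R^2 .$$

*Step 2: an a priori estimate.* Assume that $v$ extends to the strip with $\|v\|<\infty$ and $\mu\le1$. We claim that

$$\|v\|\le C_0\big[1+(R^{-1}+\mu)\|v\|\big]\tag{14}$$

for some $C_0\ge1$.

We have $s(\varepsilon D)v''=h$, where $h=N(u)-N(u_1)-\mathcal R$. The function $N$ is a quintic polynomial in $(u,\tilde u)$, and its differentials at $u_1$ and $u_0$ differ by $O(\varepsilon d^{-3})$. Hence, for $j=0,1,2$,

$$[h^{(j)}]_{9/2+j}\le C(1+\|v\|),\qquad [h-dN(u_0)v]_{9/2}\le C\big[1+(R^{-1}+\mu)\|v\|\big].\tag{15}$$

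On each horizontal line, the Fourier transform and Eq. (8) give

$$v''=h+\tfrac t3\varepsilon Dh+r(\varepsilon D)\,\varepsilon^2D^2h+\mathcal B,\qquad (\varepsilon D-q_k)\mathcal B=c\,\varepsilon^2D^2h .$$

By the first identity, $\mathcal B$ decays at *both* ends of the line. This is where the absence of radiation is used. We may therefore integrate the second identity along the horizontal half-line that leads from $y$ away from the imaginary axis:

$$|\mathcal B|\le C\varepsilon\int|h''|\le C\varepsilon^3d^{-11/2}e^{-|\mathrm{Re}\,y|/2}(1+\|v\|).$$

The other two corrections to $h$ obey the same bound, since the kernel of $r(\varepsilon D)$ decays exponentially on the scale $\varepsilon$. Thus $[v''-h]_{9/2}\le C(1+\|v\|)/R$. Together with Eq. (15), this yields

$$v_\pm''-\frac{\chi_\pm''}{\chi_\pm}v_\pm=f_\pm,\qquad [f_\pm]_{9/2}\le C\big[1+(R^{-1}+\mu)\|v\|\big],\tag{16}$$

where $\chi_+=u_0'$ and $\chi_-=u_0$.

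Neither $\chi_\pm$ vanishes in the strip. Up to constant factors, their moduli are

$$|\chi_+|\asymp d^{-3/2}e^{-2\mathrm{Re}\,y},\quad|\chi_-|\asymp d^{-1/2}\qquad(\mathrm{Re}\,y\ge0),$$

$$|\chi_+|\asymp d^{-3/2}e^{\mathrm{Re}\,y},\quad|\chi_-|\asymp d^{-1/2}e^{\mathrm{Re}\,y}\qquad(\mathrm{Re}\,y\le0).$$

Integrating $\big(\chi_\pm^2(v_\pm/\chi_\pm)'\big)'=\chi_\pm f_\pm$ along the same half-line gives

$$|(v_\pm/\chi_\pm)'|\le C|\chi_\pm|^{-1}\varepsilon^2d^{-7/2}e^{-|\mathrm{Re}\,y|/2}\,[f_\pm]_{9/2}.$$

Integrate once more, starting from $0$ for $v_+$ and from $+\infty$ for $v_-$. The path follows the real axis to $\mathrm{Re}\,y$ and then runs vertically. On the real part, the exponential factors make the endpoint dominate. On the vertical part, the factors $d^{-2}$ and $d^{-3}$ integrate to $O(d^{-1})$ and $O(d^{-2})$, respectively. In both cases $[v_\pm]_{5/2}\le C[f_\pm]_{9/2}$. The bounds on the derivatives follow from $|\chi_\pm'/\chi_\pm|\le C/d$ and Eq. (16). This proves Eq. (14).

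*Step 3: continuation.* Take $R=4C_0$. For $\tau=0$, hypothesis (ii) gives $\|v\|<\infty$ and hypothesis (i) gives $\mu\to0$. Hence $\|v\|\le2C_0$. For any $\tau$, the bound $\|v\|\le3C_0$ implies $\mu\le3/(16C_0)$, and Eq. (14) improves it to $\|v\|\le2C_0$.

Equation (3) expresses $(v',\tilde v')$ through real shifts and polynomials of $(v,\tilde v)$. The translates $(v,\tilde v)(\cdot+\zeta)$ therefore solve a holomorphic differential equation in $\zeta$, in the Banach space with norm $\sup e^{|y|/2}|\cdot|$. Local existence for complex $\zeta$ extends $v$ holomorphically to a wider strip as long as $\|v\|$ stays bounded. It also shows that $\|v\|$ is continuous in $\tau$. By continuity, $\|v\|\le2C_0$ up to $\tau=\pi/2-R\varepsilon$.

*Step 4: the limit at the singularity.* Put $y=i\pi/2-i\varepsilon\zeta$, with $\mathrm{Re}\,\zeta>R$. Then $\varepsilon\rho\to i/(2\zeta)$. By Step 3 and Montel's theorem, there is a subsequence along which $t$ converges and

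$$\sqrt\varepsilon\,e^{-i\pi/4}(u,\tilde u)\to(U_1,U_2)$$

locally uniformly. Throughout the half-plane, the limit satisfies

$$p(\partial_\zeta)U_1=3U_1^3U_2^2,\qquad p(-\partial_\zeta)U_2=3U_2^3U_1^2,$$

$$U_{1,2}=(2\zeta)^{-1/2}\Big(1\mp\frac{5t}{24\zeta}\Big)+O(|\zeta|^{-5/2}).$$

The remainder is integrable on vertical lines. Hence $U_j=\int_0^\infty e^{-q\zeta}F_j(q)\,dq$, with $F_j$ continuous on all of $(0,\infty)$. Inverting the remainder on the line $\mathrm{Re}\,\zeta=1/q$ gives

$$F_{1,2}=(2\pi q)^{-1/2}\big(1\mp\tfrac5{12}tq\big)+O(q^{3/2}),\qquad q\to0.\tag{17}$$

With $*$ denoting convolution on $(0,\infty)$, the equations become

$$p(-q)F_1=3F_1^{*3}*F_2^{*2},\qquad p(q)F_2=3F_2^{*3}*F_1^{*2}.\tag{18}$$

We show that $F_{1,2}$ are real on $(0,q_k)$. Let $M=\max|F_j|$ and $V=|\mathrm{Im}F_1|+|\mathrm{Im}F_2|$. Subtracting from Eqs. (18) their complex conjugates gives

$$\min\{p(q),p(-q)\}\,V\le15\,M^{*4}*V .$$

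Near zero, $M^{*4}\sim q/4$, so

$$V(q)\le\Big(\frac{15}4+o(1)\Big)q^{-2}\int_0^q(q-q')V(q')\,dq'.$$

By Eq. (17), $V/q^{3/2}$ is bounded near zero. On a short interval, the last inequality bounds its supremum by $\frac{15}4\cdot\frac4{35}+o(1)=\frac37+o(1)$ times itself. So $V=0$ there. By Eq. (4) and Gronwall's inequality, $V=0$ on $(0,q_k)$.

Both $F_j$ are positive near zero. Neither can have a first zero in $(0,q_k)$, because the right sides of Eqs. (18) would be positive there. The right side of the second equation is therefore positive at $q=q_k$. Its left side vanishes there, which is a contradiction. ∎

### D. Proof of Theorem 2

Fix a small $\delta>0$, and then take $\varepsilon$ small in terms of $\delta$. Let $|m-1|\le\delta^2/4$. Primes again refer to $y$.

*Step 1: coordinates near the plateau.* The plateau is the constant solution $\varrho_m$, where $\varrho_m^2=(2+\sqrt{4-3m})/3$. The function $g(m)=G(\varrho_m^2)$ satisfies $g(1)=0$ and $dg/dm=\varrho_m^2>0$.

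Write

$$a=\varrho e^{i\theta},\qquad w=(\sigma+i\omega)e^{i\theta},\qquad b=\beta e^{i\theta}.$$

We only need solutions that vanish at $-\infty$, for which $J=E=0$. By Eq. (13), the condition $J=0$ determines $\omega=O(\varepsilon)$ near the plateau. Define

$$X_\pm=\sigma\pm2(\varrho-\varrho_m),\qquad \Xi=|X_+|+|X_-|+|\beta| .$$

Note that $dN/d\varrho=4$ at $\varrho=m=1$. For $|X_\pm|\le\delta$ and $|\beta|\le1$, Eqs. (10) therefore become

$$X_\pm'=\pm2X_\pm+O(\delta\,\Xi),\qquad \beta'=\frac{iq_k}\varepsilon\beta+O(\varepsilon\,\Xi),\qquad \theta'=O(\varepsilon\,\Xi).\tag{19}$$

The remainders have Lipschitz constants $O(\delta)$ in $(X_\pm,\beta,m)$.

The plateau is a critical point of $E$, because the integral term of $E$ is quadratic in the derivatives of $u$, and $G'(\varrho_m^2)=0$. The remainder in Eq. (13) for $E$ thus vanishes there together with its gradient. So $E=0$ reads

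$$c_0|\beta|^2+g(m)=X_+X_-+O(\delta\,\Xi^2).\tag{20}$$

Call the set $|X_+|\le\delta$, $|X_-|\le\delta/2$, $|\beta|\le1$ the *box*. Inside it, Eq. (20) gives $|\beta|\le C\delta$. By Eqs. (19), an orbit can leave the box only through $X_+=\pm\delta$, and it does so transversally. At the exit, $\sigma=(X_++X_-)/2$ is nonzero and has the sign of $X_+$.

Consider two solutions in the box with the same $k$. Measure their difference by $\Gamma_+=|\Delta X_+|$ and $\Gamma=|\Delta X_-|+|\Delta\beta|+|\Delta m|$. The fast rotation does not change $|\Delta\beta|$, so

$$\Gamma_+'\ge2\Gamma_+-C\delta(\Gamma_++\Gamma),\qquad \Gamma'\le C\delta(\Gamma_++\Gamma).$$

This gives the *cone property*: once $\Gamma_+>\Gamma$, this inequality persists and $\Gamma_+'\ge\Gamma_+$, as long as both solutions stay in the box.

*Step 2: the orbit that leaves the vacuum.* The limit equation $a''=N(a)$ has a positive solution that vanishes at $-\infty$. It obeys $\sigma^2=G(\varrho^2)$. Place $y=0$ where it first reaches $X_-=\delta/2$. Expanding $G$ about $\varrho_m^2$ gives

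$$X_+(0)=\frac{2(m-1)}\delta+O(\delta^2),\qquad \partial_mX_+(0)=\frac2\delta\,[1+O(\delta)].\tag{21}$$

This orbit persists for small $\varepsilon$, normalized by $a(0)>0$ and $X_-(0)=\delta/2$. To see this, integrate the equation for $b$ from $-\infty$. Its kernel has modulus one. In the norm $\sup_{y\le0}e^{-y/2}|\cdot|$, Eqs. (10) are then an $O(\varepsilon)$ perturbation, in $C^1$, of the problem $a''=N(a)$, $b=0$. The linearization of that problem is invertible, because the normalization excludes its two decaying solutions, $a'$ and $ia$.

The implicit function theorem now gives an orbit that is continuous in $(m,k)$. On $y\le0$ it is $O(\varepsilon)$-close to the limit orbit, together with its derivative in $m$. In particular, Eqs. (21) still hold, and $\beta(0)$ and $\partial_m\beta(0)$ are $O(\varepsilon)$.

For $m=1\pm\delta^2/4$, the orbit leaves through $X_+=\pm\delta$ before $y=1$. The two kinds of exit define disjoint, relatively open sets of $m$. Hence, for some $m=m_*(k)$, the orbit never leaves the box.

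By Eqs. (21), any two orbits with different $m$ have $\Gamma_+>\Gamma$ at $y=0$. By the cone property, an orbit that stays in the box on $[0,Y]$ must have

$$|m-m_*(k)|\le e^{-Y}.\tag{22}$$

So $m_*(k)$ is unique. Its graph is closed, so it is continuous. Moreover, $m_*\to1$ uniformly as $\varepsilon\to0$, because every limit orbit with $m\ne1$ leaves the box at a finite $y$.

*Step 3: the plateau carries a wave.* Suppose that the orbit stays in the box on $[0,Y]$, and that either $Y=\infty$ or $\sigma(Y)=0$. Compare it with the plateau solution at the same $m$. The cone property forces $|X_+|\le|X_-|+|\beta|$ on $[0,Y]$.

Equations (19) then give, with a suitable $\gamma=O(\delta)$,

$$\big(|X_-|-\gamma|\beta|\big)'\le-\big(|X_-|-\gamma|\beta|\big).$$

Consequently,

$$|X_-|\le\gamma|\beta|+e^{-y},\qquad \Xi\le4|\beta|+2e^{-y}.\tag{23}$$

Substitution into Eq. (20) yields

$$\big|\,c_0|\beta|^2+g(m)\big|\le\tfrac12c_0|\beta|^2+Ce^{-2y},\qquad0\le y\le Y.\tag{24}$$

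Assume that $m_*(k)=1$ along some sequence with $\varepsilon\to0$. Then $g=0$, and Eqs. (23) and (24) give $\Xi\le Ce^{-y}$, uniformly in $\varepsilon$. The phase $\theta$ converges exponentially to a limit of size $O(\varepsilon)$. On each half-line $y\le y_1$, the orbit converges to a translate of the front $u_0$, with $b\to0$. After a translation and a phase rotation, Eq. (11) therefore provides a sequence with properties (i) and (ii). The Lemma excludes this.

Thus, for all sufficiently negative $\nu$, we have $m_*(k)\ne1$ throughout $[k_1,k_2]$. Fix such a $\nu$ from now on. By compactness, $|g(m_*(k))|$ has a positive lower bound.

Equations (22) and (24) now provide a $y_0$, independent of $k$ and $Y$, such that $|\beta|\ge e^{-y_0}$ on $[y_0,Y]$ whenever $Y$ is large. On this interval $\Xi\le6|\beta|$, by Eq. (23). Hence

$$(\arg\beta)'=\frac{q_k}\varepsilon+O(\varepsilon),\qquad y_0\le y\le Y.\tag{25}$$

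*Step 4: closing the soliton at a prescribed power.* Let $P$ be large. Follow the orbit until it leaves the box or until

$$\frac I\varepsilon\int_{-\infty}^Y|u|^2\,dy=\frac P2,\tag{26}$$

whichever happens first. The stopping point $Y(m,k)$ is continuous, because exits are transversal and the integral is strictly increasing. So $\sigma(Y)$ is continuous on the rectangle $|m-1|\le\delta^2/4$, $k_1\le k\le k_2$. It has opposite signs on the two sides $m=1\pm\delta^2/4$.

A continuous function with opposite signs on two opposite sides of a rectangle has a connected set of zeros that joins the other two sides [16]. Call this set $\mathcal C$. Since $\sigma\ne0$ at an exit, Eq. (26) holds on $\mathcal C$. Since $|u|=1+O(\delta)$ in the box, for large $P$ we have

$$Y=\frac{\varepsilon P}{2I}\,[1+O(\delta)]\qquad\text{on }\mathcal C .$$

As $P\to\infty$, Eq. (22) shows that $\beta(y_0)$ on $\mathcal C$ approaches its value at $m=m_*(k)$, uniformly. That value is a continuous, nonvanishing function on $[k_1,k_2]$. Therefore $\arg\beta(y_0)$ has a continuous branch on $\mathcal C$ that is bounded independently of $P$. Continuing this branch by Eq. (25) gives a continuous function on $\mathcal C$,

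$$\vartheta=\arg\beta(Y)=\frac P{2I}\,[q_k+O(\delta)].$$

The set $\mathcal C$ is connected and reaches both $k_1$ and $k_2$. So $\vartheta$ takes at least

$$\frac{P}{2\pi I}\,(q_{k_1}-q_{k_2}-C\delta)$$

different values in $\pi\mathbb Z$, necessarily at different points $(m,k)$. This gives the count (6) when $\delta$ is small.

At each such point, rotate the phase so that $a(Y)>0$. Then $w(Y)$ is purely imaginary and $b(Y)$ is real, so the state is fixed by the reflection (12). Move the origin to $Y$. By uniqueness in Eqs. (9), $u(-x)=\bar u(x)$.

The profile therefore decays exponentially at both ends. It satisfies $|u|<2$ everywhere, so the cutoff is inactive and it solves Eq. (3). Its power is $P$, by Eq. (26). Finally, it is close to a translate of $u_0$ before it enters the box, because $m$ is close to 1, and $|u|=1+O(\delta)$ inside the box. This proves Eq. (7). ∎

## V. Conclusion

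We have obtained rigorous results on the mobility threshold of the CQ lattice for both signs of the quintic term. For $\nu\ge0$, the ground state is pinned forever, under any kick, once $P+\nu P^2\ge9$. For sufficiently negative $\nu$, no largest mobile power exists. Every large power is carried by exact flat-top solitons in perpetual motion, and their number is at least proportional to $P$. A single edge cannot move without radiating, but in these solitons the radiation stays confined between the two edges.

Several questions remain open. The constants $\nu_0$ and $P_0$ are not explicit, so we do not claim that Theorem 2 covers the value $\nu=-0.1$ simulated in Ref. [3]. The moving solitons need a prepared profile as well as a phase tilt. We have not proved that they are stable, or that a kicked stationary soliton approaches one of them. Very slow solitons resonate with several lattice waves and would require further cancellation conditions.
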